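\documentclass[onecolumn, nofootinbib]{revtex4-1}

\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\hf}{\tfrac{1}{2}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title{Connecting opposite triad orientations in isotropic loop quantum cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conserved charge $Q$ of isotropic loop quantum cosmology gives one real relation between the semi-classical limits of a wave function at the two triad orientations. We derive the whole matrix connecting these limits, with an error estimate, for universes whose bounce volume is large. The result covers a class of constraints that allows different factor orderings, lattices and perfect fluids, and a positive cosmological constant. The amplitude $t$ for crossing zero volume is a tunnelling exponential times a regularized product of the coefficients of the constraint. For the model of Ashtekar, Pawlowski and Singh at wave number $k$, it is an explicit constant times $e^{-\pi k}$ on a generic lattice, and times $k^2 e^{-\pi k}$ on the lattice through the singularity, with relative error $O(1/k)$. The largest charge of an eigensequence with unit incoming flux is exactly $|t|$, so $Q$ is exponentially small as well as conserved.
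\end{abstract}


\maketitle

\section{Introduction}

In loop quantum cosmology (LQC), the wave function of an isotropic universe lives on a lattice of oriented volumes $v$, and the Hamiltonian constraint is a difference equation on this lattice. On most lattices the equation continues a solution from one orientation of the triad to the other. Far out on either side, the solution is a sum of two semi-classical waves, with amplitudes $(A,B)$ for $v\to+\infty$ and $(C,D)$ for $v\to-\infty$. The matrix taking one pair to the other records the whole effect of the region where the classical theory is singular. The difference equation can rarely be solved in closed form, so information about this matrix has been mostly numerical.

Ashtekar, Pawlowski and Singh (APS)~\cite{APS06a,APS06b} found numerically a quadratic relation among the four amplitudes, and observed that a plane wave on one side is strongly amplified on the other. Cartin~\cite{Car12} derived the quadratic relation from a discrete Noether charge $Q$; the relation leaves the amplification undetermined. Kami\'nski and Paw\l owski~\cite{KamPaw10} proved that the semi-classical limit exists. They found its phase at large wave number $k$, analytically for the solvable model of~\cite{ACS08} and numerically for other prescriptions. Craig~\cite{Cra13} used the exact eigenfunctions of the solvable model~\cite{ACH10} to obtain this phase and the decay $e^{-\pi k/2}$ at small volume. These large-$k$ formulas concern a sector in which the two orientations decouple. For generic lattices, Kozicki and Paw\l owski~\cite{KozPaw26} have recently described, numerically and with a negative cosmological constant, a roughly exponential suppression of one orientation. We know of no earlier derivation of the amplitude for passing between the orientations. On the mathematical side, we use the WKB and Airy approximations for difference equations developed in~\cite{CosCos96,WanWon03,GBV04}; see~\cite{Yaf23} for growing coefficients at a fixed eigenvalue. These approximations fail near zero volume, where the coefficients change by a large factor from one site to the next, and it is this region that fixes the prefactor of the amplitude.

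The plan is the following. In Sec.~\ref{class} we specify the constraints to be considered and prove an elementary stability estimate. In Sec.~\ref{charge} we construct the semi-classical waves, express the connection matrix and the sharp bound on $Q$ through two amplitudes $r$ and $t$, and state the main result, Eq.~(\ref{main}). It is proved in Sec.~\ref{proof}. We then evaluate it for the APS model, where we also show that $|t|^2$ is a transition probability for wave packets. Other self-adjoint constraints, and the older non-self-adjoint one, are treated last.

\section{A class of difference equations}
\label{class}

We measure the triad variable in units of the lattice step. Sequences are then defined on sites $x\in\theta+\mathbb{Z}$, with $\theta\in[0,1)$ fixed, and we write $y$ for the midpoints between sites. The discrete Lagrangian of~\cite{Car12},
$$
	{\cal L}_x=f(x-\hf)\,|\psi(x)-\psi(x-1)|^2-[E\,b(x)+U(x)]\,|\psi(x)|^2,
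$$
gives the equation
\begin{equation}
\label{eqn}
	f(x+\hf)\psi(x+1)+d(x)\psi(x)+f(x-\hf)\psi(x-1)=0,
\end{equation}
where
$$
	d(x)=E\,b(x)+U(x)-f(x+\hf)-f(x-\hf).
$$
Here $E>0$ is the eigenvalue of the matter operator, and $f,b,U$ are real and independent of $E$. We make three assumptions.

(i) We have $f(y)>0$ for all $y$, and $b(x)>0$ for $x\neq0$. If $x=0$ is a site, then either $b(0)>0$, or else $b(0)=0$ and $d(0)\ne0$.

(ii) For some real $\alpha$, $f_2$ and some $\gamma\in(0,2]$, the coefficients behave at both ends as
\begin{equation}
\label{coeffs}
\begin{split}
	f(y)&=|y|^\alpha\,[1+f_2y^{-2}+O(y^{-4})],\\
	b(x)&=|x|^{\alpha-\gamma}\,[1+O(x^{-2})],\\
	U(x)&=|x|^\alpha\,[4\lambda(|x|)+O(x^{-2})].
\end{split}
\end{equation}
The function $\lambda(x)=\sum_j\lambda_jx^{-\gamma_j}$ is a finite sum with $0\le\gamma_j<\gamma$. It either vanishes identically or is positive for large $x$, and its limit $\lambda_\infty$ is less than one.

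(iii) If $\gamma=2$ and $\lambda=0$, which we call the {\it scalar case}, then
$$
	U(x)=|x|^{\alpha-2}\,[\tfrac14(\alpha-1)^2+O(|x|^{-1})].
$$
Any other constant in this bracket can be brought to the stated value by shifting $E$. In the scalar case we write $E=k^2$ with $k>0$.

Nothing beyond (i) is required of the coefficients at small volume. When $x$ is proportional to the volume, $\gamma=1+w$ describes a fluid with equation of state parameter $w$. The function $\lambda$ collects a cosmological constant, curvature, and fluids that dilute more slowly. The scalar case is the flat model with a massless scalar field. Recollapsing models are excluded, since they have no waves at infinite volume.

For real $x>0$ define
$$
	R(x)=\lambda(x)+\tfrac14Ex^{-\gamma},
$$
which plays the role of the density in units of the critical density. The function $x^\gamma(1-\lambda)$ is bounded on bounded intervals and eventually increases to infinity. So for large $E$ there is a unique $N$ with $R(N)=1$, the position of the bounce, and $E/N^\gamma\to4(1-\lambda_\infty)$. In the scalar case $N=k/2$ for every $k$. We set
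$$
	\kappa(x)=2\arccosh\sqrt{R(x)}\quad(x\le N),\qquad
	p(x)=2\arcsin\sqrt{R(x)}\quad(x\ge N).
$$
Errors as $E\to\infty$ will be measured by
\begin{equation}
\label{delta}
	\delta=\begin{cases}N^{-1}&\text{in the scalar case},\\
	N^{-\min(\gamma,1)}\ln N&\text{otherwise}.\end{cases}
\end{equation}
Implied constants may depend on $\theta,f,b,U$, but not on $x$ or on large $E$.

It is convenient to remove $f$ from the equation at large positive $x$. Let $g_0(x)=x^{\alpha/2}\exp(g_2/x^2)$ with $2g_2=f_2+\alpha/8$. The quantity $l(x)=\ln[f(x+\hf)/(g_0(x)g_0(x+1))]$ is then $O(x^{-4})$, so that
$$
	g(x)=g_0(x)\exp\sum_{n\ge0}(-1)^n\,l(x+n)=x^{\alpha/2}\,[1+g_2x^{-2}+O(x^{-3})]
$$
satisfies $g(x)g(x+1)=f(x+\hf)$. In terms of $\chi=g\psi$, Eq.~(\ref{eqn}) reads
\begin{equation}
\label{reduced}
	\chi(x+1)+\chi(x-1)=[2-4R(x)+P(x)]\,\chi(x),
\end{equation}
where the bracket equals $[g(x+1)+g(x-1)]/g(x)-(Eb+U)/g^2$. The first of these two terms is $2+\alpha(\alpha-2)/(4x^2)+O(x^{-3})$. Hence, when $x/N$ is bounded away from zero,
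\begin{equation}
\label{P}
	P=O(x^{-2}),\qquad\text{and in the scalar case}\qquad P=-\frac{1}{4x^2}+O(Nx^{-3}).
\end{equation}

We will pass from approximate to exact solutions by variation of constants. Consider any equation $\chi(x+1)+\chi(x-1)=q(x)\chi(x)$ and two trial sequences $\chi_1,\chi_2$, with residuals and Wronskian
$$
	\rho_j(x)=\chi_j(x+1)+\chi_j(x-1)-q(x)\chi_j(x),\qquad
	\Omega(x)=\chi_1(x+1)\chi_2(x)-\chi_1(x)\chi_2(x+1).
$$
Suppose that on some interval $|\Omega|\ge\Omega_0>0$ and
\begin{equation}
\label{bounds}
	|\chi_1|\le Mm,\quad|\chi_2|\le M/m,\quad|\rho_1|\le\eta Mm,\quad|\rho_2|\le\eta M/m,
\end{equation}
for positive sequences $M,m,\eta$, with $m$ non-increasing. Write an exact solution at the two sites $x,x+1$ as $c_1(x)\chi_1+c_2(x)\chi_2$. Substitution shows that $c=(c_1,c_2)$ obeys
$$
	c(x-1)-c(x)=\frac{c_1(x)\rho_1(x)+c_2(x)\rho_2(x)}{\Omega(x-1)}\,\bigl(\chi_2(x),-\chi_1(x)\bigr).
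$$
In the norm $\|c\|_x=|c_1|+|c_2|/m(x)^2$, the right side is at most $2\eta M^2\|c(x)\|_x/\Omega_0$. Since $\|\cdot\|_{x-1}\le\|\cdot\|_x$, iteration gives, for $x<x'$,
\begin{equation}
\label{stability}
	\|c(x)-c(x')\|_x\le\bigl(e^{2\Sigma/\Omega_0}-1\bigr)\|c(x')\|_{x'},\qquad
	\Sigma=\sum_{x<x''\le x'}\eta(x'')M(x'')^2.
\end{equation}
In particular, if $m=1$ and $\eta M^2$ is summable to infinity, then $c(x)$ has a limit. The map from $c(x)$ to this limit is close to the identity for large $x$, so each limit is attained by exactly one solution.

\section{The charge and the connection matrix}
\label{charge}

For two solutions of (\ref{eqn}), the Wronskian
$$
	W[\psi_1,\psi_2]=f(x+\hf)\,[\psi_1(x+1)\psi_2(x)-\psi_1(x)\psi_2(x+1)]
$$
is independent of $x$. The charge of~\cite{Car12} is $Q=-iW[\psi,\bar\psi]$.

We first construct a wave of unit charge at $x\to+\infty$. For $x\ge3N/2$, take as trial sequences for (\ref{reduced})
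\begin{equation}
\label{WKB}
	\chi_1=e^{a+iS},\quad\chi_2=\bar\chi_1,\qquad
	a=-\hf\ln(2\sin p),\qquad S(x)=\pi N+\int_N^xp\,dx'.
\end{equation}
In this range $R$ stays away from one, and $R^{(j)}=O(Rx^{-j})$. Therefore $\sin p$ is comparable to $p$, and $p^{(j)}=O(px^{-j})$, $a^{(j)}=O(x^{-j})$ for $j\ge1$. Taylor expansion gives $\Omega=i+O(1/x)$ and
\begin{equation}
\label{Taylor}
	\frac{\chi_1(x+1)+\chi_1(x-1)}{\chi_1(x)}
	=2\cos p+i(p'\cos p+2a'\sin p)+a''+a'^2+O(px^{-2}+x^{-3}).
\end{equation}
Here $2\cos p=2-4R$, and the term multiplying $i$ vanishes by the choice of $a$. Thus (\ref{bounds}) holds with $m=1$, $M^2=O(1/p)$ and $\eta=O(x^{-2})$. We claim that
\begin{equation}
\label{outer-sum}
	\sum_{x\ge3N/2}\eta M^2=O(\delta).
\end{equation}
For $\gamma<2$ this follows from $1/p=O((x/N)^{\gamma/2})$. For $\gamma=2$ and $\lambda\ne0$ we also have $1/p=O(x^{\gamma_1/2})$, where $\gamma_1<2$ is the leading exponent of $\lambda$. Using the first bound below $x=N^{2/(2-\gamma_1)}$ and the second above it gives $O(N^{-1}\ln N)$. In the scalar case $\sin p=(2N/x)\sqrt{1-N^2/x^2}$, so $a''+a'^2=-1/(4x^2)+O(N^2x^{-4})$. This cancels the leading term of $P$ in (\ref{P}). We may then take $\eta=O(px^{-2})$, and the sum is $O(1/N)$.

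By (\ref{stability}) there is a unique solution $u_+=\chi/g$ of (\ref{eqn}) with $c\to(1,0)$, and it has $c=(1,0)+O(\delta)$ throughout $x\ge3N/2$. Our assumptions are preserved by $x\to-x$, so there is a corresponding solution $u_-$ at the other end:
$$
	u_\pm(x)=\frac{|x|^{-\alpha/2}}{\sqrt{2\sin p(|x|)}}\,e^{iS(|x|)}\,[1+o(1)],\qquad x\to\pm\infty.
$$
Since $\Omega\to i$, their charges are $\pm1$. In the scalar case the construction works for every $k>0$, if it is started at large enough $x$. There $S=2x\arcsin(N/x)+2N\arccosh(x/N)$, and so
\begin{equation}
\label{WdW}
	u_\pm(x)=\frac{|x|^{(1-\alpha)/2}}{\sqrt{2k}}\left(\frac{4e|x|}{k}\right)^{ik}[1+O(1/|x|)],\qquad x\to\pm\infty,
\end{equation}
locally uniformly in $k$. These are the Wheeler--DeWitt waves, with a convenient constant phase.

The solution $u_-$ is a combination of $u_+$ and $\bar u_+$. As its charge is $-1$, we can write
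$$
	t\,u_-=\bar u_++r\,u_+,\qquad|r|^2+|t|^2=1,\qquad t\ne0.
$$
Taking Wronskians with $u_+$ and $u_-$ gives
\begin{equation}
\label{rt}
	t=\frac{i}{W[u_+,u_-]},\qquad r=-\frac{W[\bar u_+,u_-]}{W[u_+,u_-]}.
\end{equation}
The amplitudes of a general solution $\psi=Au_++B\bar u_+=Cu_-+D\bar u_-$ are therefore related by
\begin{equation}
\label{matrix}
	\begin{pmatrix}C\\D\end{pmatrix}=
	\begin{pmatrix}-\bar r/\bar t&1/\bar t\\1/t&-r/t\end{pmatrix}
	\begin{pmatrix}A\\B\end{pmatrix}.
\end{equation}
Conservation of the charge is the statement\footnote{In~\cite{Car12} this relation is printed with $C$ and $D$ interchanged. With the waves written as $e^{\pm ik\ln|v|}$ on both sides, the sign is the one given here, because $d\ln|v|/dv<0$ for $v<0$.}
\begin{equation}
\label{Q-law}
	Q=|A|^2-|B|^2=|D|^2-|C|^2.
\end{equation}
Substituting $A=rB+tD$, we get $Q=|t|^2(|D|^2-|B|^2)+2\,\mathrm{Re}(\bar r t\bar BD)$. This Hermitian form in $(B,D)$ has zero trace and determinant $-|t|^2$. Hence
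\begin{equation}
\label{Q-bound}
	|Q|\le|t|\,\bigl(|B|^2+|D|^2\bigr),
\end{equation}
with equality on its eigenvectors. The factor in parentheses is the total incoming flux.

Conservation of $Q$ says nothing about the size of $t$. Our main result is that, for every constraint satisfying (i)--(iii),
\begin{equation}
\label{main}
	\boxed{\;t=\Pi\,e^{-J}\,[1+O(\delta)],\qquad r=i\,e^{-2\pi i\theta}\,[1+O(\delta)]\;}
\end{equation}
as $E\to\infty$, where
\begin{equation}
\label{J}
	J=2\int_0^N\kappa\,dx=4\int_0^N\arccosh\sqrt{R(x)}\,dx
\end{equation}
and
\begin{equation}
\label{Pi}
	\Pi=\lim_{X,Y\to\infty}(XY)^{(\alpha-\gamma)/2}\left(\frac eX\right)^{\gamma X}\left(\frac eY\right)^{\gamma Y}
	\frac{\prod_{-Y<y<X}f(y)}{\prod_{-Y\le x\le X}b(x)}.
\end{equation}
In (\ref{Pi}), $X$ and $-Y$ run through sites, and a vanishing factor $b(0)$ is replaced by $d(0)/E$. The limit exists and is not zero. Thus (\ref{main}) determines every entry of (\ref{matrix}) with relative error $O(\delta)$.

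For $\theta\ne0,\hf$, Stirling's formula and the reflection formula for $\Gamma$ give
$$
	\prod_{-Y\le x\le X}|x|\sim2\sin(\pi\theta)\sqrt{XY}\left(\frac Xe\right)^X\left(\frac Ye\right)^Y,\qquad
	\prod_{-Y<y<X}|y|\sim|2\cos\pi\theta|\left(\frac Xe\right)^X\left(\frac Ye\right)^Y.
$$
The prefactor can then be written with absolutely convergent products:
\begin{equation}
\label{Pi-generic}
	\Pi=|2\cos\pi\theta|^{\alpha}\,(2\sin\pi\theta)^{\gamma-\alpha}\prod_y\frac{f(y)}{|y|^\alpha}\prod_x\frac{|x|^{\alpha-\gamma}}{b(x)}.
\end{equation}
For $\theta=0$ we omit $x=0$ from the product of $|x|$, which replaces $2\sin\pi\theta$ by $2\pi$. If $b(0)=0$, the result is
\begin{equation}
\label{Pi-zero}
	\Pi=2^\alpha(2\pi)^{\gamma-\alpha}\,\frac{E}{d(0)}\prod_y\frac{f(y)}{|y|^\alpha}\prod_{x\ne0}\frac{|x|^{\alpha-\gamma}}{b(x)}.
\end{equation}

\section{From the semi-classical region to zero volume}
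\label{proof}

To prove (\ref{main}), we follow $u_+$ inward through the bounce and down to the smallest positive site. The same formulas hold for $u_-$, and the Wronskians (\ref{rt}) are evaluated where the two meet. We use a small constant $s_0>0$, independent of $E$, which is fixed in Sec.~\ref{inner}.

\subsection{The bounce}

Put $s=x/N$ and $h=1/N$, and consider $s_0/2\le s\le3$. The sequence $e^{-i\pi x}gu_+$ solves (\ref{reduced}) with the sign of the bracket reversed, that is, with $q=4R-2+O(h^2)$.

As a function of $s$, $R$ converges to $\lambda_\infty+(1-\lambda_\infty)s^{-\gamma}$, uniformly on a complex neighborhood of this interval. This makes the estimates below uniform in $E$. The function $\kappa^2$ continues analytically through $s=1$, where it has a simple zero, and equals $-(\pi-p)^2$ for $s>1$. Define the Langer variable $\zeta(s)$ by
$$
	\tfrac23\zeta^{3/2}=\int_s^1\kappa\,ds'\quad(s\le1),\qquad
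	\tfrac23(-\zeta)^{3/2}=\int_1^s(\pi-p)\,ds'\quad(s\ge1).
$$
It is analytic, with $\zeta'<0$ and $\zeta\zeta'^2=\kappa^2$. Since $\sinh^2\kappa=4R(R-1)$, the function $H=(\zeta/\sinh^2\kappa)^{1/4}$ is analytic and positive. With $Z=N^{2/3}\zeta(s)$, we take
$$
	\chi_j=N^{1/6}H(s)\,{\cal A}_j(Z),\qquad
	{\cal A}_1=\sqrt{\pi/2}\;e^{-i\pi/4}(\Ai+i\Bi),\qquad{\cal A}_2=\Ai.
$$
Away from $s=1$, the standard expansions of the Airy functions~\cite{Olv74} give
\begin{equation}
\label{Airy-limits}
	\chi_1=[1+O(h)]\times\begin{cases}
	(2\sin p)^{-1/2}\,e^{iS-i\pi x},&s>1,\\
	e^{i\pi/4}\,(2\sinh\kappa)^{-1/2}\exp\int_x^N\kappa\,dx',&s<1.
	\end{cases}
\end{equation}
More precisely, the bracket is $1+h\,n(s)+O(h^2)$ with $n$ smooth.

Next we estimate the residuals. For any solution ${\cal A}$ of Airy's equation,
$$
	{\cal A}(Z+N^{-1/3}\tau)=T_0(\tau)\,{\cal A}(Z)+T_1(\tau)\,N^{-1/3}{\cal A}'(Z),
$$
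where $T_0,T_1$ solve $T''=(\zeta+h\tau)T$ with initial data $(1,0)$ and $(0,1)$. They are entire in $(\tau,\zeta,h)$. The sites $x\pm1$ correspond to $\tau_\pm=[\zeta(s\pm h)-\zeta(s)]/h$. So the residual of $N^{1/6}H{\cal A}$, for the coefficient $4R-2$, has the form
\begin{equation}
\label{Airy-res}
	N^{1/6}\bigl[L_0(s,h)\,{\cal A}(Z)+L_1(s,h)\,N^{-1/3}{\cal A}'(Z)\bigr],
\end{equation}
with $L_0,L_1$ independent of ${\cal A}$ and analytic in $(s,h)$ near $h=0$.

We show that $L_0$ and $L_1$ are $O(h^2)$. Hold $R$ fixed as a function of $s$, and let $h\to0$ at a point with $2<s<3$. By (\ref{Taylor}) and the refined form of (\ref{Airy-limits}), the residual is $O(h^2)$ for ${\cal A}={\cal A}_1$ and for its complex conjugate. For these two choices $N^{1/6}|{\cal A}|$ is bounded below, and $N^{-1/3}{\cal A}'/{\cal A}$ tends to the distinct values $\pm i|\zeta|^{1/2}$. It follows from (\ref{Airy-res}) that the coefficients of $h^0$ and $h^1$ in $L_0$ and $L_1$ vanish for $2<s<3$. These coefficients are analytic in $s$, so they vanish on the whole interval. Taylor's theorem now gives the uniform bound.

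The usual bounds on $\Ai$, $\Bi$ and their derivatives~\cite{Olv74}, together with $|Z|=O(N^{2/3})$, therefore give (\ref{bounds}) with
$$
	m=\exp\bigl[\tfrac23\max(Z,0)^{3/2}\bigr],\qquad M=\text{const}\times N^{1/6}(1+|Z|)^{-1/4},\qquad\eta=O(N^{-2}).
$$
Since $M^2=O(\min(N^{1/3},|s-1|^{-1/2}))$, we have $\Sigma=O(1/N)$. The Wronskian $\Omega$ is a fixed non-zero multiple of $H(s)H(s+h)T_1(\tau_+)$. At $h=0$ this product is $H^2\sinh(\zeta'\sqrt\zeta)/\sqrt\zeta=-1$, so $|\Omega|$ is bounded below.

Near $x=2N$, comparison of (\ref{Airy-limits}) with (\ref{WKB}) shows that $e^{-i\pi x}gu_+$ has $c=(1,0)+O(\delta)$ in the present basis. By (\ref{stability}) this remains true, in the norm $\|\cdot\|_x$, down to $x=s_0N/2$. Near $x=s_0N$, where $|\chi_1|$ is comparable to $Mm$, we conclude that
\begin{equation}
\label{entry}
	w_+(x)\equiv e^{-i\pi x}u_+(x)
	=\frac{e^{i\pi/4}x^{-\alpha/2}}{\sqrt{2\sinh\kappa}}\exp\left(\int_x^N\kappa\,dx'\right)[1+O(\delta)].
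\end{equation}

\subsection{Small volumes}
\label{inner}

Let $x_+$ be the smallest positive site, and $X$ the last site not exceeding $s_0N$. Formula (\ref{entry}) cannot be continued to $x_+$, because the corrections in (\ref{coeffs}) are of order one there. We instead factor out the exact coefficients, and define
$$
	\sigma(x)=\frac{f(x-\hf)\,w_+(x-1)}{E\,b(x)\,w_+(x)},\qquad x_+\le x\le X.
$$
Equation (\ref{eqn}) becomes
\begin{equation}
\label{Riccati}
	\sigma(x)=\frac{d(x)}{E\,b(x)}-\frac{f(x+\hf)^2}{E^2\,b(x)\,b(x+1)}\,\frac{1}{\sigma(x+1)}.
\end{equation}
Put $z=x^\gamma/E$, which is $O(s_0^\gamma)$ in this range. Using (\ref{coeffs}) and $2\cosh\kappa=1/z+4\lambda-2$, we find
\begin{equation}
\label{Riccati-coeffs}
	\frac{d(x)}{E\,b(x)}=2z\cosh\kappa+O(z/x^2),\qquad
	\frac{f(x+\hf)^2}{E^2\,b(x)\,b(x+1)}=z(x)z(x+1)\,[1+O(x^{-2})].
\end{equation}
Every correction now carries a factor $z$, and $\sum_{x_+\le x\le X}z/x^2=O(\delta)$.

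Define
$$
	\ell=\kappa+\ln z,\qquad\nu=\hf\ln(1-e^{-2\kappa}),\qquad\sigma_0=e^{\ell+\nu'},
$$
where primes denote $x$ derivatives. The quantity $e^\ell$ is the root near one of $e^\ell+z^2e^{-\ell}=1+(4\lambda-2)z$. Thus $\ell$ and $\nu$ are analytic functions of the small variables $z$ and $\lambda z$, and vanish when these do. It follows that $\ell^{(j)}$ and $\nu^{(j)}$ are $O(zx^{-j})$ for $x\ge x_+$, while $\ell=O(1/E)$ on $(0,x_+]$. Expanding, we get
\begin{equation}
\label{sigma0}
\begin{split}
	\sigma_0(x)+\frac{z(x)z(x+1)}{\sigma_0(x+1)}
	&=z\bigl[e^\kappa(1+\nu')+e^{-\kappa}(1-\kappa'-\nu')\bigr]+O(z/x^2)\\
	&=2z\cosh\kappa+O(z/x^2),
\end{split}
\end{equation}
where the second step uses $2\nu'\sinh\kappa=\kappa'e^{-\kappa}$. So $\sigma_0$ solves (\ref{Riccati}) up to $O(z/x^2)$.

Now fix $s_0$ so small that, for large $E$, both $\sigma_0$ and $d/(Eb)$ lie in $[\frac34,\frac54]$, and the second coefficient in (\ref{Riccati-coeffs}) is at most $\frac18$. Equation (\ref{entry}) gives $\sigma(X)=\sigma_0(X)+O(\delta)$. Downward induction in (\ref{Riccati}) then shows that $|\sigma|\ge\hf$; in particular $w_+$ does not vanish, and $\sigma$ is well defined. Subtracting (\ref{sigma0}) from (\ref{Riccati}),
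$$
	|\sigma(x)-\sigma_0(x)|\le\tfrac13|\sigma(x+1)-\sigma_0(x+1)|+O(z/x^2).
$$
Summation gives $\sum|\sigma-\sigma_0|=O(\delta)$. Hence $\sigma(x_+)=1+O(\delta)$, and $\sigma$ may be replaced by $\sigma_0$, with relative error $O(\delta)$, in the identity
\begin{equation}
\label{product}
	w_+(x_+)=w_+(X)\prod_{x_+<x\le X}\frac{E\,b(x)\,\sigma(x)}{f(x-\hf)}.
\end{equation}
By the trapezoidal rule and the bounds on $\ell''$ and $\nu''$,
\begin{align*}
	\sum_{x_+<x\le X}\ln\sigma_0&=\int_0^X\ell\,dx+\hf\ell(X)+\nu(X)+O(\delta)\\
	&=\int_0^X\kappa\,dx+\gamma X\ln\frac Xe-X\ln E+\hf\ln\frac{2X^\gamma\sinh\kappa(X)}{E}+O(\delta).
\end{align*}
Inserting this and (\ref{entry}) into (\ref{product}), we obtain
\begin{equation}
\label{center}
	w_+(x_+)=\frac{e^{i\pi/4}\,e^{J/2}\,E^{-x_+-1/2}}{K_+}\,[1+O(\delta)],
\end{equation}
where
$$
	K_+=X^{(\alpha-\gamma)/2}\left(\frac eX\right)^{\gamma X}\prod_{x_+<x\le X}\frac{f(x-\hf)}{b(x)}.
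$$
By (\ref{coeffs}), raising $X$ by one multiplies this expression by $1+O(X^{-2})$. It therefore tends to a positive limit with error $O(1/X)$, and we let $K_+$ denote that limit. This also proves the existence of (\ref{Pi}).

Let $x_-$ be the largest negative site. By reflection, $w_-=e^{i\pi x}u_-$ satisfies (\ref{center}) at $x_-$, with $|x_-|$ in the exponent and the corresponding constant $K_-$.

\subsection{Joining the two orientations}

In terms of $w_\pm$, at any site,
\begin{equation}
\label{W-w}
	W[u_+,u_-]=f(x+\hf)\,[w_+(x)w_-(x+1)-w_+(x+1)w_-(x)].
\end{equation}
Suppose first that $\theta\ne0$, so that $x_+=\theta$ and $x_-=\theta-1$, and write $f_0=f(\theta-\hf)$. We evaluate (\ref{W-w}) at $x=x_-$, and use $\sigma=1+O(\delta)$ at the innermost site on each side:
$$
	W[u_+,u_-]=w_+(x_+)\,w_-(x_-)\left\{\frac{E^2\,b(x_+)\,b(x_-)}{f_0}\,[1+O(\delta)]-f_0\right\}.
$$
The term $-f_0$ is absorbed in the error. Since $x_++|x_-|=1$, the powers of $E$ cancel against those in (\ref{center}). Moreover $\Pi=K_+K_-f_0/[b(x_+)b(x_-)]$, so
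\begin{equation}
\label{W-result}
	W[u_+,u_-]=\frac{i\,e^J}{\Pi}\,[1+O(\delta)].
\end{equation}

If $\theta=0$, then $x_\pm=\pm1$, and
$$
	w_\pm(0)=\frac{E\,b(\pm1)}{f(\pm\hf)}\,w_\pm(\pm1)\,[1+O(\delta)].
$$
We evaluate (\ref{W-w}) at $x=-1$, and eliminate $w_+(-1)$ by means of (\ref{eqn}) at $x=0$. This gives
$$
	W[u_+,u_-]=w_+(0)\,w_-(0)\,[d(0)+O(1/E)].
$$
When $b(0)>0$ the bracket is $Eb(0)[1+O(1/E)]$. When $b(0)=0$ it is $d(0)[1+O(1/E)]$. Using (\ref{center}), we recover (\ref{W-result}) in both cases, with the convention stated below (\ref{Pi}).

Finally, $\bar u_+=e^{-2\pi i\theta}e^{i\pi x}\bar w_+$ on the lattice, and $\bar w_+$ obeys the same estimates as $w_+$ with $e^{-i\pi/4}$ in place of $e^{i\pi/4}$. The same calculation therefore gives
$$
	W[\bar u_+,u_-]=\frac{e^{-2\pi i\theta}e^J}{\Pi}\,[1+O(\delta)].
$$
Substitution in (\ref{rt}) completes the proof of (\ref{main}).

\section{The APS quantization}

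The eigenvalue equation of~\cite{APS06b}, on the lattice $v\in\epsilon+4\mathbb{Z}$ with $0\le\epsilon<4$, is
$$
	C^+(v)\psi(v+4)-[C^+(v)+C^+(v-4)]\psi(v)+C^+(v-4)\psi(v-4)=-\omega^2B(v)\psi(v),
$$
where $K$ is a constant and
$$
	C^+(v)=\frac{3\pi KG}{8}\,|v+2|\,\bigl||v+1|-|v+3|\bigr|,\qquad
	B(v)=\frac{27K}{8}\,|v|\,\bigl||v+1|^{1/3}-|v-1|^{1/3}\bigr|^3.
$$
Let $\beta(v)=|v|B(v)/K=1+5/(9v^2)+O(v^{-4})$. With $x=v/4$, $\theta=\epsilon/4$ and $k=\omega/\sqrt{12\pi G}$, the equation takes the form (\ref{eqn}) with
$$
	f(y)=|y|\min(1,4|y|),\qquad b(x)=\frac{\beta(4x)}{|x|},\qquad b(0)=0,\qquad U=0.
$$
This is the scalar case with $\alpha=1$. The lattice $\epsilon=2$ has $f(0)=0$, so its two halves decouple. On all other lattices our assumptions hold, and
$$
	J=4\int_0^N\arccosh(N/x)\,dx=2\pi N=\pi k.
$$
For $\epsilon\ne0,2$, Eqs.~(\ref{main}) and (\ref{Pi-generic}) give
\begin{equation}
\label{APS-generic}
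	t=\frac{2\,|\sin(\pi\epsilon/2)|\,\min(1,|\epsilon-2|)}{\prod_{n\in\mathbb{Z}}\beta(\epsilon+4n)}\;e^{-\pi k}\,[1+O(1/k)].
\end{equation}
For $\epsilon=0$ we have $d(0)=-1$, and (\ref{Pi-zero}) gives
\begin{equation}
\label{APS-zero}
	t=-\frac{4\pi}{\prod_{n\ge1}\beta(4n)^2}\;k^2e^{-\pi k}\,[1+O(1/k)].
\end{equation}
The exponent is the same on all these lattices. The extra factor $k^2$ in (\ref{APS-zero}) comes from the vanishing of the inverse volume at $v=0$; accordingly, (\ref{APS-generic}) is not uniform as $\epsilon\to0$.

These formulas give the size of the amplification seen numerically. A solution that is a single wave of unit amplitude on one side has amplitudes of modulus $1/|t|$ and $|r|/|t|$ on the other. Also, by (\ref{Q-bound}), both sides of the conservation law (\ref{Q-law}) are exponentially small compared with the incoming flux, for {\it every} eigensequence. The constants in (\ref{APS-generic}) and (\ref{APS-zero}) are the best possible in this bound.

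There is an independent check on the constant and the sign. Set $\beta=1$ on the lattice $\epsilon=0$, keeping $b(0)=0$, and consider
$$
	F(x)=\frac{2x}{\Gamma(1-ik)}\int_0^\infty e^{-2x\tau}\,[\tanh(\tau/2)]^{-ik}\,d\tau,\qquad F(0)=\frac{1}{\Gamma(1-ik)}.
$$
Integration by parts gives $x[F(x+\hf)-F(x-\hf)]=ikF(x)$. Applying this twice shows that $F$ solves (\ref{eqn}) for $x\ge1$. As $F\sim(4x)^{ik}$ at large $x$, we have $u_\pm(x)=(2k)^{-1/2}(e/k)^{ik}F(|x|)$ for $\pm x\ge0$. The equation at $x=0$ and (\ref{rt}) then give the exact value
$$
	\frac1t=\frac{i\,(e/k)^{2ik}}{2k\,\Gamma(1-ik)^2}\left[1-\frac{F(1)}{F(0)}\right].
$$
The ratio $F(1)/F(0)$ tends to zero by the Riemann--Lebesgue lemma. Stirling's formula yields $t\sim-4\pi k^2e^{-\pi k}$, in agreement with (\ref{APS-zero}).

We now show that $|t|^2$ is a probability. Let $\tau=\sqrt{12\pi G}\,\phi$ be the scalar field time, and form the packet
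$$
	\Psi(x,\tau)=\int\tilde\Psi(k)\,\sqrt{2k}\,[\bar u_+(x)+r\,u_+(x)]\,e^{-ik\tau}\,dk,
$$
with $\tilde\Psi$ continuous and compactly supported in $k>0$. Its squared physical norm is proportional to $\sum_xb(x)|\Psi|^2$. By (\ref{WdW}), $\Psi$ equals
$$
	\Phi_{\rm in}(\ln x+\tau)+\Phi_r(\ln x-\tau)\quad(x>0),\qquad\Phi_t(\ln|x|-\tau)\quad(x<0),
$$
up to a remainder. The three functions are Fourier transforms of $\tilde\Psi$, $r\tilde\Psi$ and $t\tilde\Psi$, each multiplied by a $k$-dependent phase. The remainder is $O(1/|x|)$ uniformly in $\tau$, and at each site it tends to zero as $|\tau|\to\infty$, by the Riemann--Lebesgue lemma. Its norm therefore tends to zero by dominated convergence.

Each $|\Phi|^2$ is integrable and has an integrable derivative, and its sum against $b(x)=|x|^{-1}+O(|x|^{-3})$ is asymptotically a Riemann sum in $\ln|x|$. The sum therefore tends to $\int|\Phi|^2$ when the profile moves to $\ln|x|=+\infty$, and to zero when it moves the other way. Thus the packet has purely positive orientation as $\tau\to-\infty$. By Plancherel's theorem, the fraction of its squared norm at negative orientation tends, as $\tau\to+\infty$, to
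\begin{equation}
\label{prob}
	\frac{\int|t(k)|^2\,|\tilde\Psi(k)|^2\,dk}{\int|\tilde\Psi(k)|^2\,dk}.
\end{equation}

For $\epsilon\ne0,2$ this probability survives the usual restriction to parity-symmetric states. Such a state is determined by its values on $\epsilon+4\mathbb{Z}$, and the two halves of this lattice carry the disjoint sets of volumes $|v|=\epsilon+4n$ and $|v|=4-\epsilon+4n$, with $n\ge0$. So (\ref{prob}) is the probability that the universe leaves the bounce on a different set of volume eigenvalues from the one on which it entered.

\section{Other self-adjoint constraints}

Apart from the case $b(0)=0$, the prefactor (\ref{Pi}) does not contain $U$. It is therefore unchanged by a cosmological constant or a curvature term of the kind allowed in (ii). The exponent (\ref{J}), in turn, depends only on $R$. It is unchanged by factor orderings and inverse volume corrections that respect our assumptions.

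As a first example, the operator of the solvable model, in the form used on generic lattices in~\cite{KozPaw26} but without a cosmological constant, gives
$$
	\sqrt{|x(x+1)|}\,|x+\hf|\,\psi(x+1)+(k^2-2x^2)\,\psi(x)+\sqrt{|x(x-1)|}\,|x-\hf|\,\psi(x-1)=0.
$$
The sequence $\sqrt{|x|}\,\psi$ obeys (\ref{eqn}) with $f=|y|$, $b=1/|x|$, and $U$ supported on the one site with $|x|<\hf$. Hence, for $\epsilon\ne0,2$,
$$
	|t|^2=4\sin^2(\pi\epsilon/2)\,e^{-2\pi k}\,[1+O(1/k)].
$$

As a second example, take a flat universe with a single fluid, $-1<w\le1$, so that $\lambda=0$ and $\gamma=1+w$. The substitution $x=N\cosh^{-2/\gamma}\tau$ and an integration by parts turn (\ref{J}) into $4N\int_0^\infty\cosh^{-2/\gamma}\tau\,d\tau$. In terms of the bounce volume $v_B=4N$,
\begin{equation}
	|t|^2=\Pi^2\exp\left[-\frac{\sqrt\pi\;\Gamma(1/\gamma)}{\Gamma(1/\gamma+1/2)}\,v_B\right][1+O(\delta)].
\end{equation}
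The exponential is $e^{-2v_B}$ for dust and $e^{-\pi v_B}$ for a stiff fluid.

\section{Non-self-adjoint constraints and states of zero charge}

Cartin observed that the earlier constraint of~\cite{ABL03} takes Lagrangian form once the wave function is multiplied by the difference of volume eigenvalues $V_{\mu+\mu_0}-V_{\mu-\mu_0}$~\cite{Car12}. We include the sign of the triad in the constraint, so that this difference enters through its absolute value. With $x=\mu/(4\mu_0)$, the result is (\ref{eqn}) with $f=1$, and with $b$ proportional to the inverse volume divided by $|V_{\mu+\mu_0}-V_{\mu-\mu_0}|$.

Take a massless scalar field, with an inverse volume that is positive for $\mu\ne0$ and proportional to $|\mu|^{-3/2}[1+O(\mu^{-2})]$. After the shift of $E$ described in (iii), this is the scalar case with $\alpha=0$. On every lattice that misses $\mu=0$, we obtain
$$
	t=\frac{4\sin^2\pi\theta}{\prod_xx^2\,b(x)}\;e^{-\pi k}\,[1+O(1/k)].
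$$
On the lattice through $\mu=0$, the rescaled wave function vanishes at that site and $Q=0$, as found in~\cite{Car12}.

That paper also considered imposing $Q=0$ as a condition on states in the self-adjoint models. By (\ref{Q-law}), the condition means $|A|=|B|$. It selects exactly the constant multiples of real solutions, and these do not form a complex linear space. Equations (\ref{Q-bound}) and (\ref{main}) show how nearly the constraint enforces the condition by itself. At unit incoming flux, the largest charge that any eigensequence can carry is $|\Pi|\,e^{-J}[1+O(\delta)]$, which is exponentially small in the number $N$ of lattice steps between zero volume and the bounce.

\end{document}
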